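\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\title[Eigenvalues of $\mathfrak L$ on self-shrinkers]
{A short proof of the Cheng--Peng estimate \\ for eigenvalues of $\mathfrak L$ on self-shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the sharp inequality of Cheng and Peng for the eigenvalues of the operator $\mathfrak L$ on a compact self-shrinker in $\mathbf R^{n+p}$. The spectral part of the proof is one line: the Rayleigh--Ritz inequality and Bessel's inequality meet in the same finite sum. No sum rule and no Cauchy--Schwarz step is needed. The argument also explains the equality on the round sphere and applies to the Dirichlet problem.
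\end{abstract}

\maketitle

\section{Introduction}
\noindent
Consider an isometric immersion $X:M^n\to\mathbf R^{n+p}$ with mean curvature vector $H=\Delta X$, and split the position vector into its tangential and normal parts, $X=X^T+X^N$. The immersion is a self-shrinker when
\begin{equation}\label{shrinker}
H=-X^N.
\end{equation}
Such a submanifold contracts homothetically under the mean curvature flow, and since the work of Huisken \cite{H} self-shrinkers have served as models for the singularities of the flow. Colding and Minicozzi \cite{CM} studied them by means of the operator
$$
\mathfrak Lf=\Delta f-\langle X,\nabla f\rangle .
$$

\vskip2mm
\noindent
Cheng and Peng \cite{CP} proved that the eigenvalues of $\mathfrak L$ satisfy an analogue of Yang's inequality \cite{Y}. There are two standard routes to inequalities of this type. Both expand the commutator $[\mathfrak L,x_A]u_i$ along eigenfunctions, where $x_A$ is a coordinate function and $u_i$ is an eigenfunction.

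The first is the method of Yang, followed by Cheng and Yang \cite{CY1}, Ashbaugh and Hermi \cite{AH}, Cheng and Peng \cite{CP}, and Huang, Qi and Li \cite{HQL}. It combines the Rayleigh--Ritz inequality with a Cauchy--Schwarz inequality corrected by the Fourier coefficients of the commutator, and then cancels two double sums.

The second, the shortest previously known to us, is due to Harrell and Stubbe \cite{HS1,HS2}; see also Levitin and Parnovski \cite{LP} and, for recent accounts, Stubbe \cite{S} and Wang and Xie \cite{WX}. It derives two sum rules for the commutator and combines them into a double series. The series is then split in two: one part vanishes by antisymmetry and the other has a sign.

Either route yields an abstract commutator inequality. El Soufi, Harrell and Ilias \cite{EHI} applied it to Schr\"odinger operators on submanifolds, and Chen and Zhang \cite{CZ} used it to recover and extend the result of \cite{CP}.

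\vskip2mm
\noindent
Our aim is a proof in which the commutator is never expanded. When $M^n$ is compact without boundary, the closed eigenvalue problem
\begin{equation}\label{closed}
\mathfrak Lu=-\lambda u\quad\text{on } M^n
\end{equation}
has eigenvalues $0=\lambda_0\le\lambda_1\le\lambda_2\le\cdots\to\infty$, listed with multiplicity. We prove the main theorem of \cite{CP}.

\begin{theorem}[Cheng and Peng]\label{main}
For every compact self-shrinker $X:M^n\to\mathbf R^{n+p}$ and every $k\ge0$, the eigenvalues of \eqref{closed} obey
\begin{equation}\label{yang}
\sum_{i=0}^k(\lambda_{k+1}-\lambda_i)^2\le\frac4n\sum_{i=0}^k(\lambda_{k+1}-\lambda_i)
\Bigl(\lambda_i+\frac{2n-\min_{M^n}|X|^2}{4}\Bigr).
\end{equation}
\end{theorem}

\begin{remark}\label{sharp}
As stated in \cite{CP}, equality holds for all $k$ on the sphere $S^n(\sqrt n)$. Our proof shows this without computing any eigenvalue or multiplicity.
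\end{remark}

\noindent
The idea is to put $T=\mathfrak L+\lambda_{k+1}$ and $Y_i=u_iX$, and to estimate the two quantities $(TY_i,Y_i)$ and $\|TY_i\|^2$ separately, before any commutator is formed. The Rayleigh--Ritz inequality bounds the first from above and Bessel's inequality bounds the second from below. After weighting and summing over $i$, the two bounds coincide. This single line, \eqref{chain} below, replaces the sum rules, the splitting of the series and the cancellation.

The functions $x_Au_i$ go back to Payne, P\'olya and Weinberger \cite{PPW}. The weights, and the use of the symmetry of the coefficients of $x_Au_i$, go back to Yang. The outer inequality in \eqref{chain} is equivalent to the commutator inequality of \cite{HS1,AH}, and the terms we discard add up to the remainder in the trace identity of \cite{HS2}. What we offer as new is only the shorter derivation. The Dirichlet problem is treated in section 4.

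\begin{remark}
In \cite[Theorem 1.2]{CP}, upper bounds for $\lambda_k$ are deduced from \eqref{yang} and the recursion formula of \cite{CY2}. We do not revisit that deduction. The estimate printed there for the constant $a(m)$ needs a restriction on $m$, since for $n=10^4$ and $k=n+1$ it would give $\lambda_k<0$.
\end{remark}

\section{Preliminaries}
\noindent
Let $M^n$ be a compact self-shrinker and put $d\mu=e^{-|X|^2/2}dv$. For maps $Y,Z:M^n\to\mathbf R^{n+p}$ we write
$$
(Y,Z)=\int_{M^n}\langle Y,Z\rangle\,d\mu,\qquad \|Y\|^2=(Y,Y).
$$
The operator $\mathfrak L$ acts on such maps componentwise, and tangent vector fields are regarded as such maps. Since $\nabla|X|^2=2X^T$, we have $\mathfrak Lg=e^{|X|^2/2}\operatorname{div}(e^{-|X|^2/2}\nabla g)$. Thus Green's formula and the product rule read
\begin{gather}
\int_{M^n}f\,\mathfrak Lg\,d\mu=-\int_{M^n}\langle\nabla f,\nabla g\rangle\,d\mu,\label{green}\\
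\mathfrak L(fg)=f\,\mathfrak Lg+g\,\mathfrak Lf+2\langle\nabla f,\nabla g\rangle.\label{product}
\end{gather}
The gradient of $x_A$ is the tangential part of the $A$-th standard basis vector. Hence $\langle\nabla f,\nabla x_A\rangle$ is the $A$-th component of $\nabla f$, and $\sum_A|\nabla x_A|^2=n$. From \eqref{shrinker} and \eqref{product} we get
\begin{equation}\label{LX}
\mathfrak LX=H-X^T=-X,\qquad \mathfrak L|X|^2=2(n-|X|^2).
\end{equation}

\begin{proposition}\label{prop}
Suppose that $\mathfrak Lu=-\lambda u$ and $\int_{M^n}u^2d\mu=1$. Put $Y=uX$ and $R=(\mathfrak L+\lambda)Y$. Then
$$
(Y,R)=-n,\qquad \|R\|^2=4\lambda+2n-\|Y\|^2.
$$
\end{proposition}

\begin{proof}
By \eqref{product} and \eqref{LX}, $R=2\nabla u-Y$. Green's formula with $f=u^2$ and $g=\frac12|X|^2$ gives
$$
(Y,R)=\int_{M^n}\langle X,\nabla u^2\rangle\,d\mu-\|Y\|^2
=\int_{M^n}(|X|^2-n)u^2d\mu-\|Y\|^2=-n.
$$
For the second identity, expand the left side of $\|R+Y\|^2=4\|\nabla u\|^2=4\lambda$.
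\end{proof}

\noindent
We also recall two textbook inequalities. Choose eigenfunctions $u_j$ belonging to $\lambda_j$ and orthonormal for $d\mu$. Fix $k$ and put
$$
T=\mathfrak L+\lambda_{k+1},\qquad t_j=\lambda_{k+1}-\lambda_j\ge0\quad(0\le j\le k),
$$
so that $Tu_j=t_ju_j$. If $Y$ is a smooth map with coefficients $c_j=\int_{M^n}u_jY\,d\mu\in\mathbf R^{n+p}$, then
\begin{equation}\label{RB}
(TY,Y)\le\sum_{j=0}^kt_j|c_j|^2,\qquad\qquad \sum_{j=0}^kt_j^2|c_j|^2\le\|TY\|^2.
\end{equation}
The first is the Rayleigh--Ritz inequality and the second is Bessel's inequality for $TY$. Indeed, the components of $Z=Y-\sum_{j=0}^kc_ju_j$ and of $TZ$ are orthogonal to $u_0,\dots,u_k$. So in each inequality the right side exceeds the left by $-(TZ,Z)\ge0$ and by $\|TZ\|^2\ge0$, respectively.

\section{Universal estimates for eigenvalues}

\begin{proof}[Proof of Theorem \ref{main}]
All sums run from $0$ to $k$. The coefficients
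$$
a_{ij}=\int_{M^n}u_iu_jX\,d\mu
$$
of the maps $Y_i=u_iX$ are symmetric in $i$ and $j$. Hence, by \eqref{RB},
\begin{equation}\label{chain}
\sum_it_i^2\,(TY_i,Y_i)\le\sum_{i,j}t_i^2t_j|a_{ij}|^2
=\sum_{i,j}t_it_j^2|a_{ij}|^2\le\sum_it_i\,\|TY_i\|^2.
\end{equation}
Now $TY_i=t_iY_i+R_i$ with $R_i=(\mathfrak L+\lambda_i)Y_i$. Subtracting the left end of \eqref{chain} from the right end and using Proposition \ref{prop}, we obtain
$$
0\le\sum_it_i\,(t_iY_i+R_i,R_i)=\sum_it_i\bigl(-nt_i+4\lambda_i+2n-\|Y_i\|^2\bigr).
$$
Since $\|Y_i\|^2\ge\min_{M^n}|X|^2$, this gives \eqref{yang}.
\end{proof}

\begin{proof}[Proof of Remark \ref{sharp}]
On $S^n(\sqrt n)$ we have $\mathfrak L=\Delta$ and $\|Y_i\|^2=n=\min|X|^2$, so it suffices to check equality in \eqref{chain}. Only indices with $\lambda_i<\lambda_{k+1}$ contribute. If such a $u_i$ is a spherical harmonic of degree $\ell$, the components of $Y_i$ are sums of spherical harmonics of degree at most $\ell+1$. Their eigenvalues do not exceed $\lambda_{k+1}$. Thus $Z=Y_i-\sum_ja_{ij}u_j$ satisfies $TZ=0$, and both inequalities in \eqref{RB} are equalities for $Y_i$.
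\end{proof}

\section{The Dirichlet eigenvalue problem}
\noindent
Now let $M^n$ be a complete self-shrinker and let $\Omega\subset M^n$ be a bounded domain. Denote by $\lambda_1\le\lambda_2\le\cdots$ the eigenvalues of
\begin{equation}\label{dirichlet}
\mathfrak Lu=-\lambda u\quad\text{in }\Omega,\qquad u\in H^1_0(\Omega).
\end{equation}
The same argument gives \cite[Theorem 5.1]{CP}, and it uses no regularity of $\partial\Omega$.

\begin{theorem}
For every $k\ge1$, the eigenvalues of \eqref{dirichlet} obey
$$
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le\frac4n\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)
\Bigl(\lambda_i+\frac{2n-\inf_{\Omega}|X|^2}{4}\Bigr).
$$
\end{theorem}

\begin{proof}
The operator $\mathfrak L$ is self-adjoint in $L^2(\Omega,d\mu)$ on the domain
$$
\mathcal D=\{f\in H_0^1(\Omega):\mathfrak Lf\in L^2(\Omega)\},
$$
and \eqref{RB} holds for maps with components in $\mathcal D$. Since $X$ is smooth on the compact set $\overline\Omega$, the components of $Y_i=u_iX$ lie in $H_0^1(\Omega)$. They lie in $\mathcal D$ because $(\mathfrak L+\lambda_i)Y_i=2\nabla u_i-Y_i$ is square integrable.

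The identity
$$
\int_\Omega\langle X,\nabla u^2\rangle\,d\mu=\int_\Omega(|X|^2-n)u^2d\mu
$$
holds for $u\in C_c^\infty(\Omega)$ by Green's formula, and hence for $u\in H_0^1(\Omega)$ by density. Also $\|\nabla u_i\|^2=\lambda_i$. Therefore Proposition \ref{prop} remains valid on $\Omega$, and the proof of Theorem \ref{main} applies with sums running from $1$ to $k$.
\end{proof}

\end{document}
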